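\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\avg}{{\sf avg}}
\newcommand{\wst}{{\sf worst}}

\begin{document}

\title{Order-Optimal Coded Caching\\ for Arbitrary Independent Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The caching system of Maddah-Ali and Niesen is studied without any symmetry assumption. Files and caches have arbitrary sizes, and each user independently requests a random set of files, drawn from its own distribution. An explicit linear program $\rho$ is shown to determine the optimal memory--rate tradeoff up to absolute constants: $\rho(5\bM)/10\le R^\star(\bM)\le\rho(\bM)$. This holds for the average case and the worst case, and against all codes, linear or not. The factor $5$ can be lowered to $1+\epsilon$ if the factor $10$ is replaced by a function of $\epsilon$ alone. For identical users who request one file each, no memory factor is needed. In particular, the $\Theta(\log K)$ gap known for $K$ users and unequal file sizes is reduced to a constant.
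\end{abstract}

\section{Introduction}

In the caching problem of Maddah-Ali and Niesen \cite{MN14}, a server holds $N$ files and reaches $K$ users over one shared link. The users' caches are filled before their requests are known. Afterwards, a single broadcast must satisfy all requests. The question is how short this broadcast can be for given cache sizes.

The answer is known within a constant factor when files are equally large and equally popular, caches are equal, and each user wants one file. The first gaps were $12$ for the worst case \cite{MN14} and $72$ for the average case \cite{NM17}. Wang, Lim, and Gastpar \cite{WLG16} reduced both to $4.7$, and Yu, Maddah-Ali, and Avestimehr \cite{YMA19} reduced both to $2.00884$. Departures from this model have been treated separately, each with its own scheme and converse. There are order-optimality results for nonuniform popularity \cite{ZLW18}, unequal caches \cite{WLTL15}, multiple requests \cite{ST17}, and popularity levels with several users per cache \cite{HKD17}. For unequal file sizes, the bounds of \cite{ZLWW15} differ by a factor $\Theta(\log K)$. User-dependent requests have been studied for two users and two files \cite{CW22} and for symmetric demand structures \cite{BE22}. For a request that is an arbitrary random set of files, \cite[Theorem 6]{WLG16} solves the case of one user.

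In this work, we treat all of these features at once and assume only that different users request independently. We characterize the tradeoff by one linear program, up to constant factors in memory and rate that depend on no parameter of the system (Theorem~\ref{thm:gap} and Corollary~\ref{cor:worst}). For identical users with single-file requests, we obtain a gap in rate alone, for arbitrary popularities and file sizes (Theorem~\ref{thm:identical}). We know of no earlier constant-gap result in either generality. We do not determine the exact tradeoff, and in the symmetric model our constants are weaker than that of \cite{YMA19}.

The scheme applies the decentralized scheme of \cite{MN15} with the roles of cache and broadcast exchanged. Every possible request profile is treated as a virtual user, whose ``cache'' is the broadcast for that profile. A real cache stores the coded ``delivery'' to all virtual users. Virtual users appear in work on private caching \cite{WC21}, and caches that mix different files appear in \cite{CFL16,TC18,GV18}. The converse merges caches and messages along a tree, as Ghasemi and Ramamoorthy \cite{GR17} do. The new step is a random labeling of the tree. It gives every message the true request distribution and realizes any dual solution of the linear program.

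{\em Notation:} We write $[a]=\{1,\dots,a\}$, $[0:a]=\{0\}\cup[a]$, $z^+=\max\{z,0\}$, and $W_{\mathcal A}=(W_n:n\in\mathcal A)$. For a set $S$ of real numbers, $|S|$ is its Lebesgue measure.

\section{Problem Statement}

The files $W_1,\dots,W_N$ are independent, and $W_n$ consists of $\lfloor L_nF\rfloor$ uniform bits, where $L_n\ge0$. Let $L=\sum_nL_n$. User $k$ has a family $\Yc_k$ of possible requests, each a subset of $[N]$. Its request $Y_k$ has distribution $p_k$ on $\Yc_k$. The requests $Y_1,\dots,Y_K$ are independent of one another and of the files. We write $\Yc=\Yc_1\times\dots\times\Yc_K$ and $\bM=(M_1,\dots,M_K)$.

An $(\bM,\mathbf R)$ caching scheme consists of
\begin{itemize}
\item for each $k$, a function $Z_k$ of the files, of at most $M_kF$ bits;
\item for each $\by\in\Yc$, a function $X_\by$ of the files, of at most $R_\by F$ bits;
\item for each $k$, a decoder that estimates $W_{y_k}$ from $(Z_k,X_\by,\by)$.
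\end{itemize}
All of these maps are arbitrary. A tuple $(\bM,\mathbf R)$ is achievable if the largest error probability over $k$ and $\by$ can be made to vanish as $F\to\infty$. Over the closure of the achievable tuples, define
\begin{equation*}
R^\star_\avg(\bM)=\inf \E R_{\mathbf Y},\qquad R^\star_\wst(\bM)=\inf\max_{\by\in\Yc}R_\by .
\end{equation*}

Set-valued requests cover several models. They describe users who want several files and caches shared by several users. After files are split into parts, they also describe files with common components and users who need different quality layers.

\section{Main Results}

A {\em plan} consists of an integer $J\ge0$ and nonnegative numbers $b_{nj}$, $x_{knj}\le b_{nj}$, and $c_{kj}$, for $j\in[0:J]$, such that $\sum_jb_{nj}=L_n$ for every $n$ and
\begin{equation}\label{eq:memory}
\sum_{n,j}x_{knj}+\sum_j(2^j-1)c_{kj}\le M_k,\qquad k\in[K].
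\end{equation}
File $n$ is cut into layers of sizes $b_{nj}$, and a fraction $2^{-j}$ of layer $j$ is always broadcast. User $k$ stores an amount $x_{knj}$ of that layer uncoded. Its coded cache supplies up to $c_{kj}$ more of layer $j$, whichever files it requests. The {\em cost} of the plan for the profile $\by$ is
\begin{equation*}
C(\by)=\sum_{n,j}\frac{b_{nj}}{2^{j}}+\sum_{k,j}\Big(\sum_{n\in y_k}(b_{nj}-x_{knj})-c_{kj}\Big)^{+}.
\end{equation*}
Taking infima over plans, let
\begin{equation*}
\rho_\avg(\bM)=\inf \E\, C(\mathbf Y),\qquad \rho_\wst(\bM)=\inf\max_{\by\in\Yc} C(\by).
\end{equation*}
For fixed $J$ these are linear programs of size polynomial in $N$, $J$, and the total number of requests listed in $\Yc_1,\dots,\Yc_K$. Let $\rho^J$ denote their values. Merging all layers above $J$ into layer $J$ preserves \eqref{eq:memory} and adds at most $2^{-J}L$ to the cost. Hence
\begin{equation}\label{eq:J}
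\rho\le\rho^J\le\rho+2^{-J}L .
\end{equation}

\begin{theorem}\label{thm:scheme}
For all $\bM$, we have $R^\star_\avg(\bM)\le\rho_\avg(\bM)$ and $R^\star_\wst(\bM)\le\rho_\wst(\bM)$.
\end{theorem}

The proof is in the Appendix. Our main result is the matching converse.

\begin{theorem}\label{thm:gap}
For all $N$, $K$, file sizes, cache sizes, and request distributions,
\begin{equation}\label{eq:main}
\tfrac1{10}\,\rho_\avg(5\bM)\le R^\star_\avg(\bM)\le\rho_\avg(\bM).
\end{equation}
Moreover, for every $\epsilon\in(0,1]$,
\begin{equation}\label{eq:eps}
R^\star_\avg(\bM)\ge\frac{\epsilon^2}{288\ln(6/\epsilon)}\,\rho_\avg\big((1+\epsilon)\bM\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:worst}
The bounds \eqref{eq:main} and \eqref{eq:eps} also hold for $R^\star_\wst$ and $\rho_\wst$.
\end{corollary}

Call the users {\em identical} if $M_k=M$, $\Yc_k$, and $p_k$ do not depend on $k$.

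\begin{theorem}\label{thm:identical}
Suppose that the users are identical and that each request is a single file. For all file sizes, popularities, and $M$,
\begin{equation*}
R^\star_\avg\le\rho_\avg\le165\,R^\star_\avg,\quad R^\star_\wst\le\rho_\wst\le165\,R^\star_\wst ,
\end{equation*}
where all quantities are evaluated at the same $M$.
\end{theorem}

The worst-case statement is for the setting of \cite{ZLWW15}, and it removes the factor $\log K$. For general requests, the extra memory in \eqref{eq:eps} cannot be dispensed with, and the rate factor must grow as $\epsilon\to0$.

\begin{proposition}\label{prop:slack}
For every $K\ge2$ there is a system with $R^\star_\avg(\bM)\le1$ and $\rho_\avg((1+\epsilon)\bM)\ge1/(8\epsilon)$, where $\epsilon=1/(2K)$.
\end{proposition}

\begin{remark}
For $K=1$ and files of unit size, storing the most frequently requested files is optimal \cite[Theorem 6]{WLG16}. This is a plan with all files in one layer $J\to\infty$ and $c=0$. So $\rho_\avg=R^\star_\avg$ in that case.
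\end{remark}

\section{Converse Bound for the Average Case}\label{sec:converse}

Take a sequence of schemes with $F\to\infty$, vanishing error, cache sizes tending to $\bM$, and average rate tending to $R^\star_\avg(\bM)$. Along a subsequence, the normalized joint entropies of all sets of the variables $W_n,Z_k,X_\by$ converge to a set function $h$. It is monotone and submodular, with $h(\emptyset)=0$. We use the usual conditional notation for $h$. By the independence of the files and Fano's inequality,
\begin{gather*}
h(W_{\mathcal A})=\sum_{n\in\mathcal A}L_n,\qquad h(Z_k)\le M_k,\\
h(W_{y_k}|Z_k,X_\by)=0 .
\end{gather*}
Call any set function with these properties {\em admissible}, and put $R(h)=\sum_{\by}\prod_kp_k(y_k)\,h(X_\by)$. Thus some admissible $h$ has $R(h)\le R^\star_\avg(\bM)$.

\begin{theorem}\label{thm:converse}
Let $r\in\{1,2,4,\dots\}$, $0<\theta\le1/(2r)$, and $w_0\ge2$. Define
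\begin{equation*}
\phi(w)=\frac{1-\exp\big(-2r\theta(1-e^{-r})(w-1)\big)}{2rw}.
\end{equation*}
If $0<g\le\phi(w)$ for all $w\in[w_0,2w_0]$, then every admissible $h$ satisfies
\begin{equation*}
R(h)\ge g\,\rho_\avg\big((\theta/g)\bM\big).
\end{equation*}
\end{theorem}

The proof uses an inequality for labeled trees, the dual of the linear program, and a random labeling built from a dual solution.

\subsection{An inequality for labeled trees}

Consider a complete binary tree of height $\Lambda$, whose leaves have height $0$. Label each leaf $e$ with a profile $\by(e)\in\Yc$ and a set $\mathcal K(e)$ of users. We say that $e$ is {\em marked} for the users in $\mathcal K(e)$. File $n$ is {\em decodable} at a node $\nu$ if, for some user $k$, some leaf below $\nu$ is marked for $k$ and some leaf $e$ below $\nu$ has $n\in y_k(e)$. A leaf counts as being below itself.

Give each file a height $\ell(n)\in[0:\Lambda]\cup\{\infty\}$. Let $\mathcal D_\nu$ be the set of files that are decodable at $\nu$ and whose height equals that of $\nu$. The next lemma is a form of the merging argument of \cite{GR17}.

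\begin{lemma}\label{lem:tree}
Every admissible $h$ satisfies
\begin{equation*}
\sum_e\Big(h(X_{\by(e)})+\sum_{k\in\mathcal K(e)}M_k\Big)\ge\sum_\nu\sum_{n\in\mathcal D_\nu}L_n .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $U_\nu$ consist of the messages $X_{\by(e)}$ and the caches $Z_k$, $k\in\mathcal K(e)$, for all leaves $e$ below $\nu$. Let $\Bc_i=\{n:\ell(n)<i\}$. If $\nu$ has height $i$, then $U_\nu$ determines $W_{\mathcal D_\nu}$, and $\mathcal D_\nu\subseteq\Bc_{i+1}\setminus\Bc_i$. Therefore
\begin{align*}
h(U_\nu|W_{\Bc_i})&=h(W_{\mathcal D_\nu}|W_{\Bc_i})+h(U_\nu|W_{\Bc_i},W_{\mathcal D_\nu})\\
&\ge\sum_{n\in\mathcal D_\nu}L_n+h(U_\nu|W_{\Bc_{i+1}}).
\end{align*}
Let $T_i$ be the sum of $h(U_\nu|W_{\Bc_i})$ over the nodes of height $i$, and let $T_{\Lambda+1}=0$. By subadditivity over pairs of siblings, $T_i-T_{i+1}$ is at least the total size of the sets $\mathcal D_\nu$ at height $i$. Sum over $i$. The left side of the lemma is at least $T_0$.
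\end{IEEEproof}

\subsection{The dual program}

Fix $J$. Take numbers $\beta_k\ge0$ and $\gamma_{kj}(y)$ with
\begin{equation}\label{eq:dualfeas}
0\le\gamma_{kj}(y)\le p_k(y),\qquad\sum_y\gamma_{kj}(y)\le(2^j-1)\beta_k .
\end{equation}
Define
\begin{gather*}
\sigma_{knj}=\sum_{y\ni n}\gamma_{kj}(y),\qquad\Pi_{nj}=\sum_k\min\{\beta_k,\sigma_{knj}\},\\
v_n=\min_{j\in[0:J]}\big(2^{-j}+\Pi_{nj}\big).
\end{gather*}
Since $\gamma_{k0}=0$, we have $0<v_n\le1$.

\begin{lemma}\label{lem:dual}
We have
\begin{equation*}
\rho^J_\avg(\bM)=\max_{\beta,\gamma}\Big(\sum_nL_nv_n-\sum_k\beta_kM_k\Big),
\end{equation*}
and the maximum is attained with all $\beta_k\le1$.
\end{lemma}
\begin{IEEEproof}
Replace each positive part in the cost by a variable $u_{kj}(y)\ge0$ that is at least its argument. Give this constraint the multiplier $\gamma_{kj}(y)$, and give \eqref{eq:memory} the multiplier $\beta_k$. The Lagrangian is bounded below in $u\ge0$ and $c\ge0$ exactly when \eqref{eq:dualfeas} holds, and those terms then have minimum zero. The terms in $x_{knj}$ are $\sigma_{knj}(b_{nj}-x_{knj})+\beta_kx_{knj}$. Their minimum over $[0,b_{nj}]$ is $b_{nj}\min\{\beta_k,\sigma_{knj}\}$. Minimizing over $b$ now gives $\sum_nL_nv_n-\sum_k\beta_kM_k$. The program is feasible and bounded, so strong duality applies.

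Finally, $\sum_y\gamma_{kj}(y)\le1$ and $\sigma_{knj}\le1$. So lowering a value $\beta_k>1$ to $1$ preserves \eqref{eq:dualfeas} and every $v_n$, and does not decrease the objective.
\end{IEEEproof}

\subsection{A random labeling}

Fix $(\beta,\gamma)$ satisfying \eqref{eq:dualfeas} with all $\beta_k\le1$. Write $2r=2^t$.

\begin{lemma}\label{lem:label}
For all large $\Lambda$ there is a random labeling with the following properties.
\begin{enumerate}
\item[(a)] At each leaf, $\by(e)$ has distribution $\prod_kp_k$.
\item[(b)] Each leaf is marked for user $k$ with probability $\theta\beta_k$.
\item[(c)] For all $n$ and $j\in[0:J]$, file $n$ is decodable at any given node of height $j+t$ with probability at least
\begin{equation*}
1-\exp\big(-2^{j+t}\theta(1-e^{-r})\Pi_{nj}\big).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We choose the marks and requests independently for different users. For (a) it then suffices to give each $y_k(e)$ the distribution $p_k$. A user with $\beta_k=0$ gets no marks and i.i.d.\ requests. Fix any other user $k$. Put $\alpha=\theta\beta_k\le\frac12$, $a_{-1}=0$, and $a_i=\alpha2^i$ for $i\ge0$. Let $\Lambda_k$ be the largest $i$ with $a_i\le1$, so that $a_{\Lambda_k}>\frac12$. Take $\Lambda\ge J+t$ and $\Lambda\ge\Lambda_k$ for all such users.

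{\em Ordering the requests.} Let $\gamma^*_j(y)=\max_{i\le j}\gamma_{ki}(y)$ and $\gamma^*_{-1}=0$. We define a map $\eta_k:(0,1]\to\Yc_k$ by laying intervals end to end, starting from $0$. For $j=0,1,\dots,J$ in turn, assign to each $y$ an interval of length $r\theta(\gamma_j^*(y)-\gamma_{j-1}^*(y))$. Then assign to each $y$ a last interval of length $p_k(y)-r\theta\gamma^*_J(y)\ge0$. A uniform point is mapped by $\eta_k$ to a request with distribution $p_k$. By \eqref{eq:dualfeas}, the intervals of stages $0,\dots,j$ have total length at most
\begin{equation*}
r\theta\min\{1,2^{j+1}\beta_k\}\le\min\{\tfrac12,a_{j+t}\}.
\end{equation*}
Hence, with $i=\min\{j+t,\Lambda_k\}$, the set $S=\{\omega\in(0,a_i]:n\in\eta_k(\omega)\}$ satisfies
\begin{equation}\label{eq:S}
|S|\ge r\theta\,\sigma_{knj}.
\end{equation}

{\em Marks and requests.} Call the subtrees of height $\Lambda_k$ blocks, and treat the blocks independently. With probability $a_{\Lambda_k}$, mark one uniformly chosen leaf of the block. Otherwise mark none. This gives (b).

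Given the marks, draw a point $\omega_e$ independently for each leaf $e$. If its block is unmarked, draw $\omega_e$ uniformly from $(a_{\Lambda_k},1]$. Otherwise draw it uniformly from $(a_{d-1},a_d]$, where $d$ is the height of the smallest subtree containing both $e$ and the mark. Each $d\in[0:\Lambda_k]$ occurs with probability $a_d-a_{d-1}$. So $\omega_e$ is uniform on $(0,1]$, and setting $y_k(e)=\eta_k(\omega_e)$ gives (a).

{\em Decodability.} Fix $n$ and $j$, and let $i$ and $S$ be as in \eqref{eq:S}. A subtree of height $i$ contains a mark with probability $a_i$. Given the mark, exactly $(a_d-a_{d-1})/\alpha$ of its leaves draw their point from $(a_{d-1},a_d]$, for each $d\le i$. The expected number of its leaves with $\omega_e\in S$ is then $|S|/\alpha$. These events are conditionally independent, so none occurs with probability at most $e^{-|S|/\alpha}$. Thus user $k$ makes $n$ decodable within this subtree with probability at least
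\begin{equation*}
a_i\big(1-e^{-r\sigma_{knj}/\beta_k}\big)\ge2^i\theta(1-e^{-r})\min\{\beta_k,\sigma_{knj}\}.
\end{equation*}
Here we used \eqref{eq:S} and $1-e^{-rz}\ge(1-e^{-r})\min\{1,z\}$.

A subtree of height $j+t$ consists of $2^{j+t-i}$ subtrees of height $i$. If there is more than one, they are distinct blocks. The resulting trials are therefore independent, over all blocks and users. Their success probabilities sum to at least $2^{j+t}\theta(1-e^{-r})\Pi_{nj}$, which gives (c).
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Fix $J$, and let $(\beta,\gamma)$ attain the maximum in Lemma~\ref{lem:dual} for the cache sizes $(\theta/g)\bM$, with all $\beta_k\le1$. For each file, let $j(n)\ge1$ be the integer for which
\begin{equation*}
w_n:=2^{j(n)}v_n\in[w_0,2w_0).
\end{equation*}
If $j(n)\le J$, put $\ell(n)=j(n)+t$. Otherwise put $\ell(n)=\infty$, and note that then $v_n<w_02^{-J}$.

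Suppose that $j(n)\le J$. The definition of $v_n$ gives $2^{j(n)}\Pi_{n,j(n)}\ge w_n-1$. Also $2^{-\ell(n)}=v_n/(2rw_n)$. By Lemma~\ref{lem:label}(c), the expected number of nodes $\nu$ with $n\in\mathcal D_\nu$ is at least $2^\Lambda v_n\phi(w_n)\ge2^\Lambda gv_n$.

Take expectations in Lemma~\ref{lem:tree}, use (a) and (b), and divide by $2^\Lambda$. We obtain
\begin{equation*}
R(h)+\theta\sum_k\beta_kM_k\ge g\Big(\sum_nL_nv_n-w_02^{-J}L\Big).
\end{equation*}
By the choice of $(\beta,\gamma)$, this says that
\begin{equation*}
R(h)\ge g\Big(\rho_\avg^J\big((\theta/g)\bM\big)-w_02^{-J}L\Big).
\end{equation*}
Let $J\to\infty$. \hfill$\blacksquare$

\section{The Gap Analysis: Proof of Theorems~\ref{thm:gap} and~\ref{thm:identical}}

\subsection{Proof of Theorem~\ref{thm:gap} and Corollary~\ref{cor:worst}}

The upper bounds are Theorem~\ref{thm:scheme}. For the lower bound in \eqref{eq:main}, take $r=1$, $\theta=\frac12$, and $w_0=2$ in Theorem~\ref{thm:converse}. The function $\phi$ is a concave function divided by a positive linear one. So its minimum on $[2,4]$ is at an endpoint. Since $\phi(2)>0.117$ and $\phi(4)>0.106$, we may take $g=\frac1{10}$. Thus every admissible $h$ satisfies
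\begin{equation}\label{eq:ten}
\rho_\avg(5\bM)\le10\,R(h).
\end{equation}

For \eqref{eq:eps}, put $\zeta=\epsilon/6$. Let $r$ be the least power of two with $r\ge\ln(1/\zeta)$, so that $r<2\ln(6/\epsilon)$. Take $\theta=\zeta^2/(2r)$ and $w_0=1/\zeta$. For $w\in[w_0,2w_0]$, the quantity $z=2r\theta(1-e^{-r})(w-1)$ is at most $2\zeta$. From $1-e^{-z}\ge z(1-z/2)$ we get
\begin{equation*}
\phi(w)\ge\theta(1-e^{-r})\Big(1-\frac1w\Big)(1-\zeta)\ge\theta(1-\zeta)^3\ge\frac\theta{1+\epsilon}.
\end{equation*}
So we may take $g=\theta/(1+\epsilon)\ge\epsilon^2/(144r)$, which gives \eqref{eq:eps}.

For the corollary, note that $\E\, C(\mathbf Y)$ is convex in the plan and jointly affine in $p=(p_1,\dots,p_K)$. Its maximum over $p$ is $\max_\by C(\by)$. For fixed $J$ we may assume $c_{kj}\le L$, so the plans form a compact convex set. The minimax theorem and \eqref{eq:J} give
\begin{equation}\label{eq:minimax}
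\rho_\wst(\bM)=\sup_p\rho_\avg(\bM).
\end{equation}
Since $R^\star_\wst\ge R^\star_\avg$ for every $p$, the corollary follows. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:identical}}

The idea is to set aside the files that are mostly cached, apply \eqref{eq:ten} to the others, and replace the excess uncoded storage by coded storage.

Let $D_k$ be the file requested by user $k$, and let $R=R^\star_\avg$. Take an admissible $h$ with $R(h)\le R$. After averaging over permutations of the users, we may assume that $h$ is symmetric in the users. Put $\delta_n=h(W_n|Z_1)$. Every message satisfies $h(X_\by)\ge\delta_n$ for each file $n$ requested in $\by$, so $\E\max_k\delta_{D_k}\le R$.

Let $\tau=\inf\{z\ge0:K\,\mathbb P(\delta_{D_1}>z)\le1\}$. Since $1-(1-q)^K\ge(1-e^{-1})\min\{1,Kq\}$,
\begin{align}
\tau+K\,\E(\delta_{D_1}-\tau)^+&=\int_0^\infty\min\{1,K\,\mathbb P(\delta_{D_1}>z)\}\,dz\notag\\
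&\le\frac{e}{e-1}R .\label{eq:tau}
\end{align}

Let $\Bc=\{n:\delta_n\le L_n/2\}$ and
\begin{equation*}
M'=M-\sum_{n\in\Bc}(L_n-\delta_n).
\end{equation*}
The files are independent, so $h(Z_k|W_\Bc)\le M'$. Hence $h(\,\cdot\,|W_\Bc)$ is admissible for the system with cache size $M'$ in which the files of $\Bc$ have size zero. By \eqref{eq:ten}, that system has a plan $(b,x,c)$ with cache size $5M'$ and average cost at most $10R+\xi$, for any $\xi>0$. By convexity and symmetry, we may assume that $x$ and $c$ do not depend on $k$.

We build a plan for the original system from three parts. When plans are added coordinatewise, their memories add, and the cost is at most the sum of the costs.

{\em Part 1.} For $n\notin\Bc$, put the amount $b_{nj}-x_{nj}$ in layer $(j-3)^+$, with no uncoded storage. For $j\ge4$, give layer $j-3$ the coded amount $c_j$. Give layer $0$ the coded amount $L$, which takes no memory. This part needs memory at most $5M'/8$, and its average cost is at most $8(10R+\xi)$.

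{\em Part 2.} For $n\in\Bc$, put the amount $L_n-2\delta_n$ in a layer of very large index, and let every user store it uncoded. The cost is arbitrarily small.

{\em Part 3.} What is left of file $n$ has size $s_n=\sum_jx_{nj}$ if $n\notin\Bc$, and $s_n=2\delta_n$ if $n\in\Bc$. In both cases $s_n\le2\delta_n$. The unused memory is at least $m=\frac38M'+\sum_{n\in\Bc}\delta_n$, and
\begin{equation*}
\sum_ns_n\le5M'+2\sum_{n\in\Bc}\delta_n\le\tfrac{40}3\,m .
\end{equation*}
If $m=0$, nothing is left. Otherwise put all of these amounts in one layer $i$, with coded amount $2\tau$ and no uncoded storage. If $\tau>0$, let $i$ be the largest integer with $2\tau(2^i-1)\le m$, so that $2^{-i}<4\tau/m$. If $\tau=0$, take $i$ arbitrarily large. Up to an arbitrarily small term, the average cost of this part is at most
\begin{equation*}
\tfrac{160}3\,\tau+2K\,\E(\delta_{D_1}-\tau)^+\le\tfrac{160}3\cdot\tfrac e{e-1}\,R\le85R,
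\end{equation*}
by \eqref{eq:tau}.

Adding the parts and letting $\xi\to0$ gives $\rho_\avg\le165R$. For the worst case, note that $\rho_\avg$ is concave and symmetric in $(p_1,\dots,p_K)$. So the supremum in \eqref{eq:minimax} can be restricted to equal distributions, and the average-case bound applies to each of them. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:slack}}

Take $K^2$ files of unit size, split into $K$ groups of $K$ files, and let $M_k=K^2-K$. With probability $\frac12$, user $k$ requests all files outside group $k$. Otherwise it requests one uniformly chosen file of group $k$. Let user $k$ store all files outside group $k$, and let the server send the XOR of the singly requested files. This shows that $R^\star_\avg(\bM)\le1$.

In the dual program, take $\beta_k=1/(2K)$. For the large request, let $\gamma_{kj}=1/(2K)$ when $j\ge1$. For each single request, let $\gamma_{kj}=1/(2K)$ when $2^j\ge K+2$. Set all other values to zero. Then \eqref{eq:dualfeas} holds. If $2^j\ge K+2$, then $\Pi_{nj}=\frac12$. If $2\le2^j\le K+1$, then
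\begin{equation*}
2^{-j}+\Pi_{nj}\ge\frac1{K+1}+\frac{K-1}{2K}\ge\frac12 .
\end{equation*}
So $v_n\ge\frac12$ for all $n$ and $J$. For $\epsilon=1/(2K)$, Lemma~\ref{lem:dual} gives
\begin{equation*}
\rho_\avg((1+\epsilon)\bM)\ge\frac{K^2-(1+\epsilon)(K^2-K)}2\ge\frac K4=\frac1{8\epsilon}.
\end{equation*}
\hfill$\blacksquare$

\section*{Appendix: Proof of Theorem~\ref{thm:scheme}}

Fix a plan. We give a scheme with $R_\by\le C(\by)$ for every $\by$. All sizes are in units of $F$ bits. The number of pieces below does not depend on $F$, so rounding has a vanishing effect. The layers are handled separately. Fix $j$ and put $\lambda=2^{-j}$. For $j=0$, the layer is broadcast in full and nothing else is needed, so assume $j\ge1$.

{\em (Splitting.)} Split layer $j$ of each file into pieces labeled by the subsets $\Tc\subseteq\Yc$. The piece labeled $\Tc$ takes the fraction
\begin{equation*}
q(\Tc)=\prod_{\by\in\Tc}\lambda\prod_{\by\in\Yc\setminus\Tc}(1-\lambda)
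\end{equation*}
of the layer. User $k$ stores uncoded the fraction $x_{knj}/b_{nj}$ of every piece of file $n$.

For a profile $\by$, user $k$ still lacks the amount $A=\sum_{n\in y_k}(b_{nj}-x_{knj})$ of this layer. In every piece of every file $n\in y_k$, select the fraction $\min\{1,c_{kj}/A\}$ of the part that user $k$ has not stored. Let $V_{k,\by,\Tc}$ be the concatenation of the selected bits with label $\Tc$. Its size is at most $c_{kj}\,q(\Tc)$. The lacking bits that are not selected have total size $(A-c_{kj})^+$.

{\em (Placement.)} For every nonempty $\Tc\subseteq\Yc$, user $k$ also stores
\begin{equation}\label{eq:xor}
\bigoplus_{\by\in\Tc}V_{k,\by,\Tc\setminus\{\by\}},
\end{equation}
where shorter terms are padded with zeros. Each term has size at most $c_{kj}\,q(\Tc)(1-\lambda)/\lambda$. Since the values $q(\Tc)$ sum to one, these words have total size at most $(2^j-1)c_{kj}$. By \eqref{eq:memory}, everything fits in the cache.

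{\em (Delivery.)} For the profile $\by$, the server sends every piece, of every file, whose label contains $\by$. This takes $2^{-j}\sum_nb_{nj}$. For each user it also sends the lacking bits that were not selected. Summed over the layers, the rate is at most $C(\by)$.

{\em (Decoding.)} User $k$ needs $V_{k,\by,\mathcal S}$ for every $\mathcal S\subseteq\Yc$. If $\by\in\mathcal S$, these bits were broadcast. Otherwise, consider the stored word \eqref{eq:xor} for $\Tc=\mathcal S\cup\{\by\}$. For each $\by'\in\Tc$ other than $\by$, the corresponding term consists of bits with label $\Tc\setminus\{\by'\}$. This label contains $\by$, so the term was broadcast. The user cancels all such terms and obtains $V_{k,\by,\mathcal S}$. Together with its uncoded bits and the bits sent directly, this gives layer $j$ of every file in $y_k$. \hfill$\blacksquare$

\end{document}
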